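# Systematic versus random updates for the Ising model: pseudo spectral gaps and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin, Peres and Wilmer asked whether, for the Ising model, a systematic scan is always (i) at most a constant factor slower, and (ii) at most a logarithmic factor faster, than random updates. We show that at every fixed inverse temperature, (i) fails by a factor of order $n$ for the ferromagnet without external field on $n$ vertices. We also show that (ii) fails by a nearly linear factor on graphs of bounded degree, with a constant field or a plus boundary condition. Both examples are extremal up to logarithms. Using Paulin's pseudo spectral gap, we prove that (ii) holds without the logarithm if the mixing time of random updates is replaced by their relaxation time. For monotone systems, we determine the range of this gap up to constant factors.

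## 1. Introduction

Let $G=(V,E)$ be a graph with $n\ge 2$ vertices and maximal degree $\Delta$. The Ising model with inverse temperature $\beta>0$ and field $h$ is the distribution
$$\pi(\sigma)=Z^{-1}\exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v+h\sum_{v\in V}\sigma_v\Big),\qquad \sigma\in\{-1,1\}^V .$$
It is usually simulated by resampling one spin at a time. We write $P$ for the chain that resamples a uniformly random vertex. We write $P_\alpha$ for one sweep through all vertices in a fixed order $\alpha$. A sweep costs $n$ updates, so the relative cost of the scan is
$$R_\alpha:=\frac{n\,t_{\rm mix}(P_\alpha)}{t_{\rm mix}(P)} .$$

Scans are common in practice, while most theorems concern random updates. Among their open problems on the Ising model, Levin, Peres and Wilmer [12, Chapter 26] ask whether there are constants $C,c>0$ such that
$$\text{(i)}\ \ R_\alpha\le C,\qquad\qquad \text{(ii)}\ \ R_\alpha\ge c/\log n .$$
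Both bounds are known to fail for some other Gibbs samplers. To our knowledge, neither has been decided for the ferromagnetic Ising model at a fixed temperature.

We answer (i) in the negative. For every $\beta>0$, with $h=0$, the alternating scan on a complete bipartite graph can have $R_\alpha\ge c_\beta n$. For (ii), we construct graphs of bounded degree, with a constant field, on which $R_\alpha\le C_\beta(\log n)^2/n$. The field can be replaced by a plus boundary condition. We do not decide (ii) in the case where the field vanishes and the boundary is also free.

The scan is not reversible, so the usual comparison of Dirichlet forms does not apply. Our starting point is the idea of Paulin [14] to group the steps of such a chain into blocks and reversibilise each block. This leads to the pseudo spectral gap. A block of sweeps is again a product of orthogonal projections, and so all block lengths can be compared with $P$ at once.

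The resulting bounds show where counterexamples can occur. A scan can lose more than a logarithm only when the degrees are large. It can gain more than a logarithm only when $P$ has a transient much longer than its relaxation time. Our two examples realise these possibilities.

Section 1.1 fixes the notation. Section 2 contains the general comparison theorems, and Section 3 the counterexamples. Section 4 discusses earlier work, and the proofs are collected in Section 5.

### 1.1. Basic definitions for spin systems

A *spin system* on $G$ is a strictly positive distribution $\pi$ on $\{-1,1\}^V$ such that
$$p_v(\sigma):=\pi(\sigma_v=1\mid \sigma_u,\ u\ne v)$$
depends only on the spins at the neighbours of $v$. It is *monotone* if each $p_v$ is increasing (in the weak sense, for the coordinatewise order). For the Ising model,
$$p_v(\sigma)=\psi\Big(h+\beta\sum_{u\sim v}\sigma_u\Big),\qquad \psi(x):=\frac1{1+e^{-2x}},$$
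so it is monotone. The two constant configurations are denoted by $+$ and $-$.

Let $P_v$ be the kernel that resamples the spin at $v$. It is an orthogonal projection in $L^2(\pi)$, and $P_u$ and $P_v$ commute unless $u\sim v$. We have
$$P=\frac1n\sum_v P_v,\qquad P_\alpha=P_{\alpha(1)}\cdots P_{\alpha(n)} .$$
The mixing time $t_{\rm mix}(A)$ of a kernel $A$ is the least $t$ with $\max_\sigma d_{\rm TV}(A^t(\sigma,\cdot),\pi)\le1/4$.

An update at $v$ can be made by drawing $U$ uniformly from $[0,1]$ and setting the spin to $1$ if and only if $U\le p_v(\sigma)$. Using the same vertices and the same variables $U$ for all initial states gives the *grand coupling*. In a monotone system it preserves the order.

## 2. Spectral methods

In this section we compare the pseudo spectral gap of a scan with the spectral gap of random updates, and bound the range of $R_\alpha$.

### 2.1. Preliminaries

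For a kernel $A$ preserving $\pi$, let $\|A\|$ and $\rho(A)$ be its norm and spectral radius on the mean-zero subspace $L^2_0(\pi)$. The *absolute spectral gap* is $\gamma^*(A):=1-\rho(A)$. When $A$ is self-adjoint and positive semidefinite, this is the usual spectral gap $\gamma(A)=1-\|A\|$.

Put $t_{\rm rel}:=1/\gamma(P)$. The gap of $P$ in units of $n$ updates is
$$\delta:=n\gamma(P)=\min\Big\{\sum_v\|(I-P_v)f\|^2:\ f\in L_0^2(\pi),\ \|f\|=1\Big\}.$$
Testing with a function of one spin shows that $\delta\le1$. By [12, Chapter 12],
$$t_{\rm mix}(P)\ge(t_{\rm rel}-1)\log2\ge t_{\rm rel}/3\ge n/3. \tag{2.1}$$

Following [14], the *pseudo spectral gap* of $A$ is
$$\gamma_{\rm ps}(A):=\max_{k\ge1}\frac{\gamma((A^*)^kA^k)}k=\max_{k\ge1}\frac{1-\|A^k\|^2}{k}.$$

**Proposition 2.1** (Paulin [14]). *Every irreducible aperiodic chain on a finite set satisfies $\gamma_{\rm ps}(A)\ge1/(2t_{\rm mix}(A))$.*

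### 2.2. Results

Our first bound does not require monotonicity.

**Theorem 2.2** (Upper bound on the pseudo spectral gap). *For every spin system and every order $\alpha$,*
$$\gamma_{\rm ps}(P_\alpha)\le4\delta,\qquad\text{and hence}\qquad n\,t_{\rm mix}(P_\alpha)\ge t_{\rm rel}/8 .$$

For monotone systems, the three usual notions of gap for a scan agree within a factor of two, and there is a converse bound.

**Theorem 2.3** (Gaps of monotone scans). *For every monotone spin system and every order $\alpha$,*
$$\frac{\delta}{4(\Delta+1)}\le\gamma^*(P_\alpha)\le\gamma(P_\alpha^*P_\alpha)\le\gamma_{\rm ps}(P_\alpha)\le2\gamma^*(P_\alpha).$$

*Remark.* The ratio $\gamma_{\rm ps}(P_\alpha)/\delta$ therefore lies between $1/(4(\Delta+1))$ and $4$. It equals $1$ for independent spins, and it is of order $1/\Delta$ in Theorem 3.1. Both ends are thus sharp up to constants.

**Theorem 2.4** (Range of the relative cost). *There are absolute constants $c,C>0$ such that for every monotone spin system and every order $\alpha$,*
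$$\frac{c}{n\log n}\le R_\alpha\le C(\Delta+1)\log n .$$

### 2.3. Applications

**Example 2.5** (Cases where (ii) holds). By Theorem 2.2, (ii) holds for all orders in any family with $t_{\rm mix}(P)=O(t_{\rm rel}\log n)$. For the Ising model with $h=0$, we show in Section 5.1 that
$$R_\alpha\ge \frac{c}{\log(n/\pi(+))} \tag{2.2}$$
with an absolute constant $c>0$. This gives (ii) whenever $1/\pi(+)$ is polynomially bounded.

**Example 2.6** (Error bounds for scans). Let $X_1,\dots,X_N$ be a stationary chain with kernel $P_\alpha$ in a monotone system. Suppose that $|f-\pi(f)|\le1$, and put $\kappa:=\delta/(4(\Delta+1))$. The Bernstein inequality of [14] is the following bound with $\gamma_{\rm ps}$ in place of $\kappa$. By Theorem 2.3 it holds as written:
$$\mathbb P\Big(\Big|\sum_{i=1}^Nf(X_i)-N\pi(f)\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2\kappa}{8(N+1/\kappa)\mathrm{Var}_\pi(f)+20t}\Big).$$

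## 3. Counterexamples

In this section $\beta>0$ is arbitrary and fixed. The positive constants $c_\beta$ and $C_\beta$ depend only on $\beta$.

### 3.1. Preliminaries

The *alternating scan* on the complete bipartite graph $K_{m,m}$ updates the whole first side and then the whole second side.

Given a $d$-regular graph $H$ on $[w]:=\{1,\dots,w\}$, the *layered graph* $G(H,\ell)$ has vertex set $[\ell]\times[w]$. It joins $(i,a)$ to $(i+1,a')$ whenever $a\sim a'$ in $H$, so its degrees are at most $2d$. The *layer scan* updates the layers $\{i\}\times[w]$ in increasing order of $i$.

We use the following consequence of Friedman's theorem [6]. For every even $d\ge4$ and all large $w$, there is a $d$-regular graph $H_w$ on $[w]$ whose adjacency eigenvalues, apart from the largest, have absolute value at most $3\sqrt d$.

### 3.2. Results

**Theorem 3.1** (A slow scan). *Consider the Ising model with $h=0$ on $K_{m,m}$, so that $n=2m$. The alternating scan satisfies*
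$$R_\alpha\ge c_\beta n\quad\text{for odd }m,\qquad R_\alpha\ge c_\beta\sqrt n\quad\text{for even }m.$$
*For odd $m$ we also have $\gamma_{\rm ps}(P_\alpha)\le C_\beta\,\delta/\Delta$.*

*Remark.* For odd $m$, a whole sweep achieves no more than a bounded number of random updates. Random updates can change phase whenever the magnetisations of both sides are near zero. The scan has only two such opportunities per sweep, because the sign of the field on one side stays fixed while that side is updated.

**Theorem 3.2** (A fast scan). *There is an even integer $d=d(\beta)$ with the following property. Let $h=3\beta d/2$ and $\ell=2\lceil2^{w/200}\rceil+1$. For all large $w$, the Ising model on $G(H_w,\ell)$ with the layer scan satisfies*
$$t_{\rm mix}(P_\alpha)\le\lceil\log_2(16n)\rceil,\qquad t_{\rm mix}(P)\ge c_\beta\frac{n^2}{\log n}.$$
*In particular, $R_\alpha\le C_\beta(\log n)^2/n$.*

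*Remark.* The temperature, the field and the degree bound do not depend on $n$. The same chains arise with $h=0$ and a plus boundary condition, by attaching $3d/2$ boundary vertices to each vertex. By Theorem 2.4, the powers of $n$ in Theorem 3.1 (for odd $m$) and Theorem 3.2 are the best possible.

## 4. Comparison with earlier results

Scans are known to mix rapidly under Dobrushin-type conditions, by Dyer, Goldberg and Jerrum [3]. Blanca and Rafid [2] obtain optimal bounds from approximate tensorisation. These results assume some form of weak dependence.

For general Gibbs samplers, Roberts and Rosenthal [16] and He, De Sa, Mitliagkas and Ré [10] showed that the two mixing times can differ by polynomial factors. Their examples use hard constraints, or weights that degenerate as $n$ grows.

The example closest to Theorem 3.1 is the hard-core model on $K_{m,m}$. Guo, Kara and Zhang [9] used it to show that their comparison of relaxation times for alternating scans is tight. That model is a limit of Ising models with diverging couplings and diverging fields of both signs. Theorem 3.1 needs no field and holds at every fixed temperature.

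The idea that a scan can follow a chain of dependencies within one sweep appears in [10]. At a fixed temperature and bounded degree, thermal noise interrupts such a chain after boundedly many steps. Theorem 3.2 repairs the errors with expanders, an idea familiar from fault-tolerant computation.

Gaitonde and Mossel [7] proved $\gamma(P_\alpha^*P_\alpha)\ge c\delta/n^2$ for all Gibbs samplers, and showed that the order is sharp. The detectability lemma of Anshu, Arad and Vidick [1] gives the lower bound $\delta/(\delta+\Delta^2)$. Theorem 2.3 improves the quadratic loss to a linear one for every order in a monotone system.

In the other direction, [7] bounds $t_{\rm rel}$ by a polynomial in $n$ and $t_{\rm mix}(P_\alpha)$, whereas the bound in Theorem 2.2 is linear in each. The inequality for projections behind that theorem is Gao's union bound [8], and our proof of it follows [13]. Its one-sweep form appears in [1] and in Kwon's work [11]. The step to mixing times comes from applying it to the blocks that define $\gamma_{\rm ps}$.

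Censoring is due to Peres and Winkler [15], and the bilinear form used below is close to that of Fill and Kahn [5]. Peres and Winkler already compared update schedules by embedding one in another. Theorem 2.4 is a variant of their argument, included to calibrate the examples. The reversibilisation $A^*A$ goes back to Fill [4].

## 5. Proofs

### 5.1. Proofs by spectral methods

*Proof of Theorem 2.2.* Write $Q_v:=I-P_v$, and let $f$ attain the minimum defining $\delta$. Fix $k\ge1$. Put $f_0=f$ and $f_i=P_{v_i}f_{i-1}$, where $v_1,\dots,v_{nk}$ lists the factors of $P_\alpha^k$ from right to left. Let $s:=\|f_{nk}\|\le\|P_\alpha^k\|$.

By Pythagoras' theorem, $\sum_i\|Q_{v_i}f_{i-1}\|^2=1-s^2$. Each vertex occurs $k$ times, so
$$1-s\le\langle f,f-f_{nk}\rangle=\sum_i\langle Q_{v_i}f,Q_{v_i}f_{i-1}\rangle\le\sqrt{k\delta}\,\sqrt{1-s^2}.$$
It follows that $1-s\le k\delta(1+s)$, and hence $1-\|P_\alpha^k\|^2\le1-s^2\le4k\delta$. This proves the first claim. The second follows from Proposition 2.1. ∎

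For the rest of this subsection the system is monotone. For a word $\mathbf u=(u_1,\dots,u_N)$ with letters in $V$, write $P_{\mathbf u}:=P_{u_1}\cdots P_{u_N}$. A *mixture* is a convex combination of such kernels.

**Lemma 5.1** (Censoring). *Let $f,g\in L_0^2(\pi)$ be increasing, and let $\mathbf u'$ be a subsequence of $\mathbf u$. Then*
$$0\le\langle f,P_{\mathbf u}g\rangle\le\langle f,P_{\mathbf u'}g\rangle .$$

*Proof.* Let $\sigma^{v,\pm}$ be $\sigma$ with the spin at $v$ set to $\pm1$. Put $\nabla_vg(\sigma):=g(\sigma^{v,+})-g(\sigma^{v,-})\ge0$. The formula
$$P_vg(\sigma)=(1-p_v(\sigma))\,g(\sigma^{v,-})+p_v(\sigma)\,g(\sigma^{v,+})$$
shows that $P_v$ preserves increasing functions. Moreover,
$$\langle f,(I-P_v)g\rangle=\mathbb E_\pi\big[p_v(1-p_v)\nabla_vf\,\nabla_vg\big]\ge0 .$$
If $A$ and $B$ are products of updates, we may apply this to $A^*f$ and $Bg$. We obtain $\langle f,AP_vBg\rangle\le\langle f,ABg\rangle$. Deleting letters one at a time proves the upper bound.

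In particular, $\langle f,P_{\mathbf u}g\rangle\ge\langle f,P_{\mathbf u}P_\alpha^kg\rangle$ for all $k$. The right side tends to $0$, because all entries of $P_\alpha$ are positive. ∎

**Lemma 5.2.** *There is an increasing $F\in L_0^2(\pi)$ such that every mixture $A$ satisfies $\rho(A)=\lim_k\langle F,A^kF\rangle^{1/k}$.*

*Proof.* The indicators of the sets $\{\sigma:\sigma\ge\tau\}$ span all functions. Hence $L_0^2(\pi)$ has a basis $(f_i)$ of increasing functions. Let $F=\sum_if_i$. By Lemma 5.1,
$$\langle F,A^kF\rangle=\sum_{i,j}|\langle f_i,A^kf_j\rangle| .$$
The right side is a norm of the operator $A^k$ on $L_0^2(\pi)$, so Gelfand's formula applies. ∎

The *height* ${\rm ht}(\mathbf u)$ is the greatest length of a subsequence of $\mathbf u$ in which consecutive letters are equal or adjacent in $G$. We write $\alpha^k$ for the word made of $k$ sweeps.

**Lemma 5.3.** *If ${\rm ht}(\mathbf u)\le k$, then $P_{\mathbf u}=P_{\mathbf u'}$ for some subsequence $\mathbf u'$ of $\alpha^k$. If $\mathbf u$ consists of $N$ independent uniform letters, then*
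$$\mathbb P({\rm ht}(\mathbf u)\ge k)\le n\Big(\frac{e(\Delta+1)N}{nk}\Big)^k. \tag{5.1}$$

*Proof.* Define the level of a position as the greatest length of such a subsequence ending there. If two positions carry equal or adjacent letters, the later one has a strictly higher level. Sort the positions by level, and within each level according to $\alpha$. Only commuting pairs change their relative order, so the product is unchanged. Each level is now a subsequence of one sweep.

For (5.1), there are at most $(eN/k)^k$ choices of $k$ positions. Each has the required property with probability at most $((\Delta+1)/n)^{k-1}$. ∎

*Proof of Theorem 2.3.* Write $\rho=\rho(P_\alpha)$. The kernel $P_\alpha^*$ is the sweep in reverse order. Hence $\alpha^k$ is a subsequence of the word defining $(P_\alpha^*P_\alpha)^k$. Lemmas 5.1 and 5.2 give $\rho(P_\alpha^*P_\alpha)\le\rho$, which is the second inequality.

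The third inequality is the case $k=1$ of the definition of $\gamma_{\rm ps}$. The fourth follows from
$$1-\|P_\alpha^k\|^2\le1-\rho^{2k}\le2k(1-\rho).$$

For the first inequality, let $\mathbf u$ be a uniform word of length $N$, and put $k=\lceil3(\Delta+1)N/n\rceil$. By (5.1), ${\rm ht}(\mathbf u)\le k$ with probability at least $1/2$ when $N$ is large. Lemmas 5.1 and 5.3 then yield
$$\langle F,P^NF\rangle=\mathbb E\langle F,P_{\mathbf u}F\rangle\ge\tfrac12\langle F,P_\alpha^kF\rangle .$$
Taking $N$th roots and letting $N\to\infty$, we get $1-\delta/n\ge\rho^{3(\Delta+1)/n}$. Thus $\rho\le e^{-x}$ with $x=\delta/(3(\Delta+1))$. The claim follows from $1-e^{-x}\ge x/(1+x)$ and $\delta\le1$. ∎

*Proof of Theorem 2.4 and of (2.2).* Let $M(\sigma)=\sum_v(\sigma_v-\mathbb E_\pi\sigma_v)$. For a mixture $A$, put
$$D(A):=\frac{AM(+)-AM(-)}2=\langle g,AM\rangle,\qquad g:=\frac12\Big(\frac{\mathbf 1_+}{\pi(+)}-\frac{\mathbf 1_-}{\pi(-)}\Big).$$
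Both $g$ and $M$ are increasing and have mean zero, so Lemma 5.1 applies to $D$. In the grand coupling, $D(A)$ is the expected number of disagreements between the chains started at $+$ and $-$. Therefore
$$\max_\sigma d_{\rm TV}(A(\sigma,\cdot),\pi)\le D(A)\le n\,d_{\rm TV}(A(+,\cdot),A(-,\cdot)). \tag{5.2}$$
Let $j=\lceil\log_2(16n)\rceil$. The largest total variation distance between two rows is submultiplicative. Hence $D(A^{j\,t_{\rm mix}(A)})\le n2^{-j}\le1/16$ for both $A=P$ and $A=P_\alpha$.

For the upper bound, take $N=j\,t_{\rm mix}(P)$ and $k=\lceil2e(\Delta+1)N/n\rceil$. By (2.1) we have $k\ge j$, so the probability in (5.1) is at most $1/2$. As in the previous proof, $D(P_\alpha^k)\le2D(P^N)\le1/8$. Thus $t_{\rm mix}(P_\alpha)\le k$.

For the lower bound, take $k=j\,t_{\rm mix}(P_\alpha)$. The expected number of uniform letters needed to see $\alpha^k$ as a subsequence is $n^2k$. A uniform word of length $8n^2k$ therefore contains it with probability at least $7/8$. Every word containing it has $D(P_{\mathbf u})\le1/16$. By (5.2) and convexity, $t_{\rm mix}(P)\le8n^2k$.

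Finally, if $h=0$ then $\pi(-)=\pi(+)$, and
$$D(P^N)\le\|g\|\,\|M\|\,e^{-N/t_{\rm rel}}\le n\,\pi(+)^{-1/2}e^{-N/t_{\rm rel}}.$$
So $t_{\rm mix}(P)\le Ct_{\rm rel}\log(n/\pi(+))$, and Theorem 2.2 gives (2.2). ∎

### 5.2. Proofs for the counterexamples

*Proof of Theorem 3.1.* Let $x$ and $y$ be the sums of the spins on the first and second sides, so that $\pi(\sigma)=e^{\beta xy}/Z$. Put $k=\lfloor m/2\rfloor$, $m'=m-k$ and $b=\binom mk$.

*Random updates.* Under $P$, the numbers $(a,a')$ of plus spins on the two sides form a reversible Markov chain. View it as an electrical network, where the conductance of an edge is its stationary one-step probability. Consider the path
$$(k,k),\ (k+1,k),\ (k+1,k+1),\ \dots,\ (m,m).$$
Fix $a=k+j$ with $0\le j<m'$, and put $z=2a-m\in\{2j-1,2j\}$. The two edges between $(a,a)$ and $(a+1,a+1)$ have conductances
$$\frac1Z\binom ma^2e^{\beta z^2}\,\frac{m-a}{2m}\,\psi(\beta z)
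\quad\text{and}\quad
\frac1Z\binom m{a+1}\binom ma e^{\beta z(z+2)}\,\frac{m-a}{2m}\,\psi(\beta(z+2)).$$

We bound the factors separately.

- Binomial coefficients are log-concave and $b\le4^{m'}$. Hence $\binom m{k+i}\ge b^{1-i/m'}\ge b\,4^{-i}$ for $0\le i\le m'$.
- Since $(m'-j)(j+1)\ge m'\ge m/2$, we have $(m-a)/(2m)\ge1/(4(j+1))$.
- We have $z\ge-1$, and both $z^2$ and $z(z+2)$ are at least $j^2-1$.

Each of the two conductances is therefore at least
$$\frac{b^2}Z\cdot\frac{\psi(-\beta)\,e^{\beta(j^2-1)}}{16^{j+1}(j+1)} .$$
Summing the reciprocals over $j$ shows that the path has resistance at most $C_\beta Z/b^2$.

By spin-flip symmetry, the effective resistance between $(0,0)$ and $(k,k)$ equals that between $(m,m)$ and $(m',m')$. The last two points lie on our path. The triangle inequality thus bounds the effective resistance between $(0,0)$ and $(m,m)$ by $2C_\beta Z/b^2$.

By the commute time identity [12, Chapter 10], the same bound holds for the expected time to hit $+$ from $-$. At this hitting time all chains in the grand coupling agree. Markov's inequality gives, with a new constant,
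$$t_{\rm mix}(P)\le C_\beta Z/b^2. \tag{5.3}$$

*The scan.* Let $q:=\pi(xy\le0)$. Each value of $(x,y)$ is taken by at most $b^2$ configurations, so
$$\pi(xy<0)\le\frac{2b^2}Z\sum_{r,s\ge1}e^{-\beta rs}\le C_\beta\frac{b^2}Z .$$
If $m$ is odd, then $xy$ never vanishes. If $m$ is even, then $\pi(xy=0)\le2b\,2^m/Z\le4\sqrt m\,b^2/Z$. Hence
$$q\le C_\beta\frac{b^2}Z\quad(m\text{ odd}),\qquad q\le C_\beta\sqrt m\,\frac{b^2}Z\quad(m\text{ even}). \tag{5.4}$$

Start the scan from $\pi$. The configuration after each half-sweep has law $\pi$. The first half of a sweep leaves $y$ unchanged, and the second leaves $x$ unchanged. So if $xy>0$ at the end of both halves, the sweep preserves the sign of $y$. The probability that this sign changes in a given sweep is thus at most $2q$.

Let $B=\{y>0\}$. If $q\le1/2$, then $1/4\le\pi(B)\le1/2$. Started from $\pi(\cdot\mid B)$, the chain is outside $B$ after $t$ sweeps with probability at most $8tq$. Its distance from $\pi$ is then at least $1/2-8tq$, which gives
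$$t_{\rm mix}(P_\alpha)\ge\frac1{32q}.$$
This is trivially true for $q>1/2$ as well. Together with (5.3) and (5.4), it proves both bounds on $R_\alpha$.

*The gap.* For odd $m$, the function $f={\rm sgn}(y)$ has mean zero and norm one. It satisfies $\langle f,P_\alpha f\rangle\ge1-4q$, so $\gamma(P_\alpha^*P_\alpha)\le8q$. Theorem 2.3 then gives $\gamma_{\rm ps}(P_\alpha)\le16q$. By (5.4), (5.3) and (2.1), this is at most $C_\beta/t_{\rm rel}=C_\beta\delta/n$. ∎

*Proof of Theorem 3.2.* Put $\eta=1/32$ and $\varepsilon=e^{-\beta d/2}$. Choose an even $d$ so large that
$$d\ge9\cdot32^3,\qquad\varepsilon^{\eta/2}\le\tfrac14,\qquad144\,d^2\sqrt\varepsilon\le1 .$$
In particular, $\varepsilon\le\eta/16$. Write $\ell=2r+1$, so that $r=\lceil2^{w/200}\rceil$ and $n=\ell w$.

For $S\subset[w]$, let $\Phi(S)$ be the set of vertices of $H_w$ with at least $d/16$ neighbours in $S$. Let $A_H$ be the adjacency matrix of $H_w$. The vector $A_H\mathbf 1_S-(d|S|/w)\mathbf 1$ has squared Euclidean norm at most $9d|S|$. If $|S|\le\eta w$, its entries on $\Phi(S)$ are at least $d/32$. Consequently,
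$$|S|\le\eta w\quad\Longrightarrow\quad|\Phi(S)|\le|S|/32. \tag{5.5}$$

The choice $h=3\beta d/2$ has two consequences for the local field $h+\beta\sum_{u\sim v}\sigma_u$.

**(a)** Suppose that $v$ is in the first layer, or has fewer than $d/16$ minus neighbours in the preceding layer. Then the local field is at least $\beta d/2$, and $p_v\ge1-\varepsilon$.

**(b)** Suppose that $v$ is in an interior layer and has fewer than $d/16$ plus neighbours in each adjacent layer. Then the local field is at most $-\beta d/4$, and $p_v\le\varepsilon$.

*The scan.* Run the grand coupling for $k=\lceil\log_2(16n)\rceil$ sweeps. Denote the update of $v$ in sweep $t$ by $(v,t)$. Call it a *fault* if its uniform variable exceeds $1-\varepsilon$. Faults are independent and have probability $\varepsilon$.

Let $\mathcal M$ be the set of updates at which the chain started from $-$ produces a minus spin. For any set $\mathcal C$ of updates, let $\mathcal C_{i,t}\subset[w]$ be its part in layer $i$ and sweep $t$, with $\mathcal C_{0,t}=\emptyset$. By (a), every element of $\mathcal M_{i,t}$ that is not a fault lies in $\Phi(\mathcal M_{i-1,t})$.

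Let $\mathcal E$ be the event that each layer has at most $\eta w/2$ faults in each sweep. Then
$$\mathbb P(\mathcal E^c)\le k\ell\,2^w\varepsilon^{\eta w/2}\le k\ell\,2^{-w}=o(1).$$
On $\mathcal E$, induction on $i$ using (5.5) shows that
$$|\mathcal M_{i,t}|\le\eta w\quad\text{for all }i\text{ and }t. \tag{5.6}$$

Join $(v,t)$ to $(u,t')$ when $u\sim v$ and $|t-t'|\le1$. This graph has degrees at most $6d$. Let $\mathcal C$ be a connected component of $\mathcal M$. An element of $\mathcal C_{i,t}$ that is not a fault lies in $\Phi(\mathcal C_{i-1,t})$, because its minus neighbours in the preceding layer belong to $\mathcal C$. On $\mathcal E$, (5.5) and (5.6) bound the total number of such elements by $|\mathcal C|/32$. So at least half of the elements of $\mathcal C$ are faults.

Suppose that the chains started from $+$ and $-$ disagree at $v$ after the update $(v,t)$. By monotonicity, $(v,t)\in\mathcal M$. The chains must also have disagreed at some neighbour of $v$ just before this update. If $t\ge2$, that neighbour was last updated in sweep $t$ or $t-1$. Tracing backwards, a disagreement after $k$ sweeps gives a component of $\mathcal M$ that meets all $k$ sweeps.

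At most $(6d)^{2s}$ connected sets of size $s$ contain a given update, as one sees by traversing a spanning tree. A fixed set of size $s$ contains at least $s/2$ faults with probability at most $2^s\varepsilon^{s/2}$. The two chains thus fail to coalesce with probability at most
$$\mathbb P(\mathcal E^c)+n\sum_{s\ge k}\big(72\,d^2\sqrt\varepsilon\big)^s\le o(1)+2n2^{-k}\le o(1)+\tfrac18 .$$
This proves $t_{\rm mix}(P_\alpha)\le k$ for large $w$.

A stationary chain dominates the chain started from $-$. Hence (5.6) also gives
$$\pi(\text{layer }r+1\text{ has at most }\eta w\text{ minus spins})=1-o(1). \tag{5.7}$$

*Random updates.* Let $X$ be the chain with kernel $P$ started from $-$, and put
$$N=\Big\lfloor\frac{nr}{2e(2d+1)}\Big\rfloor .$$
Let $Y$ have the same initial state and use the same randomness, except that it ignores updates in layers $1$ and $\ell$. Let $K_i$ be the number of plus spins of $Y$ in layer $i$. Let $\tau$ be the first time at which some $K_i$ exceeds $\eta w$.

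Before time $\tau$, (b) and (5.5) imply that every interior layer $i$ satisfies
$$q_i:=\sum_{v\text{ in layer }i}p_v(Y)\le\frac{2\eta w}{32}+\varepsilon w\le\frac{\eta w}8 .$$
In one step, $K_i$ increases with probability at most $q_i/n$. It decreases with probability at least $(K_i-q_i)/n$. The conditional expected increment of $2^{K_i}$ is therefore at most
$$2^{K_i}\,\frac{3q_i-K_i}{2n}\le\frac wn\,2^{3\eta w/8},$$
where we used that the left side is negative when $K_i>3q_i$. Summing over the layers and stopping at $\tau\wedge N$, we obtain
$$\mathbb P(\tau\le N)\le2^{-\eta w}\big(\ell+N2^{3\eta w/8}\big)=o(1).$$
The last step uses $N=O(w2^{w/100})$ and $5\eta/8>1/100$.

Every disagreement between $X$ and $Y$ can be traced back, through updates of adjacent vertices, to an update in layer $1$ or $\ell$. So if $X_N$ and $Y_N$ differ in layer $r+1$, the word of updated vertices has height at least $r$. By (5.1), this has probability at most $n2^{-r}=o(1)$.

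With probability $1-o(1)$, then, $X_N$ has at most $\eta w$ plus spins in layer $r+1$. Comparing with (5.7), we conclude that $t_{\rm mix}(P)>N$ for large $w$. Since $r\ge n/(3w)$ and $w\le200\log_2n$, we have $N\ge c_\beta n^2/\log n$. ∎
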